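# Exact thermalization of heavy particles by a single chaotic trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy particles coupled to one fast geodesic in negative curvature are proved to thermalize under the exact Hamiltonian dynamics, at every sufficiently large but finite mass, provided the friction is nondegenerate and the fast speed does not vanish at zero momentum. The combined system has the Kolmogorov property, even when only one end of a long chain touches the chaos. For analytic couplings, the distribution of the slow variables converges in norm and in entropy. The condition on the speed cannot be dropped: with quadratic kinetic energy, an open set of couplings fails to thermalize however large the mass.

---

Can a system with two degrees of freedom serve as a heat bath? Fast chaos is known to exert friction on a heavy particle [1–3], and Jarzynski [4] argued that the accompanying fluctuations bring the two into equilibrium. He expanded Liouville's equation to first order in the ratio of time scales, obtained a Fokker–Planck equation, and gave a formal entropy argument for its relaxation. He concluded that the combined system is ergodic on its energy surface. This conclusion concerns infinite times at a fixed mass, so a truncated expansion cannot decide it: one small invariant island would make it false. In this paper we decide it for fast geodesic motion in negative curvature. The answer depends on how the fast kinetic energy behaves near zero momentum.

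Rigorous work on such systems has mostly concerned limits of diverging scale separation, over bounded intervals of rescaled time [5,6]. Infinite-time results at fixed separation exist for certain non-Hamiltonian maps with one slow variable [7]. For billiards coupled to a spring, equilibration has been observed numerically [8]. Exact ergodicity at unequal masses is known for hard balls [9], where collisions make the whole system hyperbolic. For smooth systems with neutral directions there is the criterion of Burns and Wilkinson [10], which we shall use. Its main hypothesis, accessibility, is usually secured by perturbing the system [11] or by assuming a skew product, which has no back-reaction [12]. Here we derive it, for a given mechanical Hamiltonian, from the presence of friction.

We keep the framework of Refs. [3,4]. The slow coordinates are $R\in\mathbb R^d$, and the fast coordinates are $z=(q,p)\in T^*Q$, where $Q$ is a closed connected manifold of dimension $N\ge2$. The Hamiltonian is

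$$
H=\frac{P^2}{2M}+h(z,R),\qquad h=V(R)+f(r),\qquad r=|p|_{g_R}. \tag{1}
$$

The potential $V$ and the family of metrics $g_R$ are smooth. The function $f$ is smooth on $[0,\infty)$ and unbounded, with $f(0)=0$. We split $R=(R_1,\dots,R_n)$ into blocks and let $g_R$ depend only on $R_1\in\mathbb R^m$. The choice $n=1$ couples all slow coordinates to the chaos.

Fix a compact interval $J$ of total energies. Call $R$ *allowed* if $V(R)\le\max J$. We assume the following.

**(a)** The fast speed $f'(r)$ is positive for all $r\ge0$, including $r=0$.

**(b)** Each $\mathcal E\in J$ is a regular value of $V$, and $\{V\le\mathcal E\}$ is nonempty, compact and connected.

**(c)** The blocks form a chain. That is, $V_{ij}\equiv\partial^2V/\partial R_i\partial R_j$ vanishes for $|i-j|\ge2$, and at allowed $R$ each $V_{j+1,j}$ maps block $j$ onto block $j+1$.

**(d)** At allowed $R$, the metric $g_R$ has negative sectional curvature. Moreover, the vectors $\nabla_{R_1}\ln\ell_\gamma(R)$ do not lie in an affine hyperplane of $\mathbb R^m$, where $\ell_\gamma$ runs over the lengths of closed geodesics.

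The proofs are given in the Appendix; we first state the results.

**Theorem 1.** *Assume (a)–(d). There is an $M_0$ such that, for every $M\ge M_0$ and every $\mathcal E\in J$, the time-one map on $\{H=\mathcal E\}$ has the Kolmogorov property for the microcanonical measure. In particular, the flow is ergodic and mixing.*

Thermalization was defined in Ref. [4] through the reduced density $W$ and the weight $\Sigma$ of the fast energy shell,

$$
W(R,P,E,t)=\int dz\,\delta(E-h)\,\phi,\qquad \Sigma(E,R)=\int dz\,\delta(E-h),
$$

where $\phi$ solves Liouville's equation. The claim is that $W\to G(\mathcal E)\Sigma$, where $\mathcal E=P^2/2M+E$ and $G$ is fixed by the conserved distribution of total energy. Mixing gives this limit weakly. For convergence in norm we add one condition.

**(e)** For allowed $R$ and $c\neq0$, the critical points of $c\cdot\nabla_{R_1}\ln r$ on the unit cotangent bundle form a null set.

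If the family $g_R$ is real analytic, (e) follows from (d), because the function in question is then analytic and nonconstant.

**Theorem 2.** *Assume (a)–(e) and $M\ge M_0$. For every initial probability density $\phi$ carried by $\{H\in J\}$,*

$$
\lim_{t\to\infty}\int dR\,dP\,dE\;\big|W-G(\mathcal E)\Sigma(E,R)\big|=0. \tag{2}
$$

*If $\phi$ is bounded, the entropy $S[W]=-\int W\ln(W/\Sigma)$ converges to $S[G\Sigma]$.*

Thus the central result of Ref. [4] holds with no expansion in $1/M$ and no coarse-graining of the slow variables.

What do the assumptions mean? The diffusion matrix $L$ of Ref. [4] is the integrated autocorrelation of the fluctuating force. The form $c\cdot Lc$ vanishes exactly when the component of the force along $c$ has the same average on all closed geodesics [13]. Hence (d) says that $L^{sym}$ is positive definite on the first block. For $n=1$ this is the nondegeneracy that Jarzynski assumed. For $n>1$ we have $\det L^{sym}=0$, the case he excluded, and (c) carries the noise down the chain, as it does for infinite heat baths [14]. Neither condition can simply be omitted. If the metrics are all constant multiples of one metric $g_0$, then $|p|_{g_0}$ is conserved. If the chain is cut, the far piece keeps its energy.

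As an example, take a hyperbolic surface $(Q,g_0)$, a nonconstant analytic function $\kappa(q)$, and

$$
H=\sum_{j=1}^n\Big[\frac{P_j^2}{2M}+\frac{(R_j-R_{j-1})^2}{2}+\frac{(R_j-R_{j-1})^4}{4}\Big]+e^{-\delta\,\kappa(q)\arctan R_1}\,|p|_{g_0},
$$

with $R_0=0$ and $\delta\ne0$ small. This is a Fermi–Pasta–Ulam chain whose first particle modulates a refractive index. Condition (d) holds because, in negative curvature, a function with equal averages on all closed geodesics is constant [15]. So one ray of light thermalizes a sufficiently heavy chain of any length, and no set of invariant tori of positive measure survives.

It remains to ask whether (a) is needed. If $h$ is smooth and the energy surface is compact, that surface contains a minimum of $h(\cdot,R)$, where the frozen fast motion stops. The separation of time scales assumed in Ref. [4] then fails on a small part of the surface. Condition (a) avoids this by making $h$ conical at $p=0$. Without it, the conclusion can be false.

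**Theorem 3.** *Let $N=2$, $d=1$, $V=R^2/2$ and $f=r^2/2$. There are a surface $Q$, an energy $\mathcal E$, constants $c,C>0$, and a nonempty open set of families $g_R$ satisfying (b)–(d), with the following property. For every $M\ge1$, the surface $\{H=\mathcal E\}$ contains an invariant set of microcanonical measure between $c/M$ and $1/2$, on which $r\le C/\sqrt M$.*

Here "open" refers to the $C^l$ topology for some finite $l$. In these examples every frozen shell with $r>0$ is uniformly hyperbolic and the friction is positive, yet the system is never ergodic. If $r^2/2$ is replaced by $r^2/2+\delta r$, with any $\delta>0$, Theorem 1 restores ergodicity at large mass.

The two mechanisms can be described briefly. Trajectories that converge in the future, or in the past, share their long-time statistics. A path made of such pairs can return to the same fast state with the slow state displaced. Friction guarantees displacements of $P_1$, and their commutators reach the rest of the chain. In Theorem 3 the roles of fast and slow are exchanged near $p=0$. The light particle then sees a time-averaged kinetic energy, which can trap it, as in Kapitza's pendulum, even though each instantaneous metric is negatively curved. The possibility that slow particles resonate and freeze was raised in Ref. [8].

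Finally, the proofs give neither a value of $M_0$ nor a rate of mixing. It would be interesting to know whether the relaxation time predicted in Ref. [4] governs the exact decay of correlations. It is also open whether, for quadratic kinetic energy, a single ergodic component fills most of the energy surface.

## Appendix

***A compact phase space.*** Put $\epsilon=M^{-1/2}$ and $v=\epsilon P$. Write $z=(r,\xi)$, where $\xi$ lies in the compact connected manifold $Y$ of rays in $T^*Q$. The function $a=\nabla_{R_1}\ln r$, with the gradient taken at fixed $z$, depends only on $\xi$ and $R$. It is even in $p$. By the first variation of length, its average on a closed geodesic $\gamma$ is $-\nabla_{R_1}\ln\ell_\gamma$. With $b=-f'(r)a$, Hamilton's equations are

$$
\dot R=\epsilon v,\quad \dot v=-\epsilon\nabla V+\epsilon r\,(b,0,\dots,0),\quad \dot r=\epsilon r\,v_1\!\cdot a,\quad \dot\xi=f'(r)Z_R(\xi), \tag{3}
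$$

where $Z_R$ generates the unit-speed geodesic flow of $g_R$. Since $|\dot r|\le C\epsilon r$, we may discard the null set $r=0$.

Order the slow variables as $y=(y_1,\dots,y_{2n})=(v_1,R_1,v_2,R_2,\dots)$. On the energy surface, $r$ is a Lipschitz function of $y$. The surface is the connected manifold

$$
\mathcal M=\{y:\ v^2/2+V<\mathcal E\}\times Y .
$$

We denote its flow by $\Phi^t$ and its microcanonical measure by $\mu$.

Liouville measure is proportional to $r^{N-1}dr\,dR\,dv\,m_R(d\xi)$, with $m_R$ smooth and positive. Now set $r=|\zeta|^2$ with $\zeta\in\mathbb R^{2N}$, and let $\dot\zeta=\frac\epsilon2(v_1\cdot a)\zeta$. This lifts (3) to a smooth flow on

$$
\widehat{\mathcal M}=\{v^2/2+V+f(|\zeta|^2)=\mathcal E\}\times Y,
$$

which is a closed manifold by (a) and (b). Because $d\zeta\propto r^{N-1}dr$ times the uniform measure on the sphere, the lifted flow preserves a smooth positive volume. Off $\zeta=0$ it is the product of $\Phi^t$ with the identity on $S^{2N-1}$.

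At $\epsilon=0$ the lift is a compact family of Anosov flows, whose speeds are bounded below by (a). Modulo their stable and unstable bundles, the derivative grows at most linearly in time. The time-one map is therefore partially hyperbolic, with central rates as close to one as we wish in an adapted metric. In particular it is center bunched in the sense of Ref. [10]. Both properties persist for small $\epsilon$, uniformly in $\mathcal E\in J$.

The local strong stable and unstable leaves depend continuously, in the $C^1$ topology, on the point, on $\epsilon$ and on $\mathcal E$ [16]. Points on such a leaf approach each other as $Ce^{-2\lambda|t|}$ in the appropriate time direction, with uniform $C$ and $\lambda>0$. Meanwhile $|\zeta|$ changes by at most a factor $e^{C\epsilon|t|}$, and $\zeta/|\zeta|$ is conserved. So a leaf through a point with $\zeta\ne0$ stays in one copy of $\mathcal M$. By rotational symmetry, all copies give the same foliations of $\mathcal M$.

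An *su-path* is a finite succession of *legs*, each a path in one strong stable or strong unstable leaf. In a continuous family of su-paths, the sequence of leg types is fixed. The *class* of a point is the set of endpoints of su-paths starting there. We shall show that $\mathcal M$ is a single class.

***The frozen model.*** Fix an allowed $R$ and a value $r\ge0$. Let $\psi^t$ be the geodesic flow of $g_R$, with speed $f'(r)$, on the unit bundle $\widetilde Y$ of the universal cover of $Q$.

Let $X=\mathbb R^{2d}$, with blocks ordered like those of $y$, and let $\iota$ be the inclusion of the first block. Define a nilpotent matrix $A$ by

$$
(Ax)_1=0,\qquad (Ax)_{2j}=x_{2j-1},\qquad (Ax)_{2j+1}=-V_{j+1,j}(R)\,x_{2j}.
$$

By (c), $A$ maps each block onto the next, so $AX=\{x_1=0\}$.

The model is the flow $\Psi^t$ on $\widetilde Y\times X$ that covers $\psi^t$, with $\dot x=Ax+\iota b(\xi)$. A stable or unstable leg from $\xi$ to $\xi'$ lifts to a pair of asymptotic trajectories if $x$ is displaced by

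$$
-\int_0^\infty e^{-tA}\iota\,\Delta b(t)\,dt\qquad\text{or}\qquad\int_{-\infty}^0e^{-tA}\iota\,\Delta b(t)\,dt, \tag{4}
$$

respectively, where $\Delta b(t)=b(\psi^t\xi')-b(\psi^t\xi)$. The flow $\Psi^t$ carries lifted paths to lifted paths.

**Lemma 1.** *For each $\xi_0\in\widetilde Y$ there are a nonempty open set $O\subset\widetilde Y\times X$ and a continuous family of su-paths from $\xi_0$, parametrized by a compact box, with the following property. Lift the paths from $(\xi_0,0)$. Then every continuous map on the box that is uniformly close enough to their endpoint map has image containing $O$.*

*Proof.* A *circuit* is an su-path from $\xi_0$ to a point $\psi^\tau\xi_0$ of the same orbit. Its lift from $(\xi_0,x)$ ends at $\Psi^\tau(\xi_0,e^{-\tau A}x+u)$ for some $u\in X$.

We multiply circuits by following the first with the $\psi^\tau$-image of the second. We invert a circuit by reversing it and applying $\psi^{-\tau}$. Under these operations the times $\tau$ add and the affine maps $x\mapsto e^{-\tau A}x+u$ compose. Hence $\chi=(\tau,u_1)\in\mathbb R^{1+m}$ is additive.

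Call a circuit *contractible* if a continuous family of circuits joins it to the constant one. Products and inverses of contractible circuits are contractible.

*Step 1: the values of $\chi$ on contractible circuits span $\mathbb R^{1+m}$.* Suppose that $c\cdot u_1+c_0\tau=0$ on all of them, and put $F=c\cdot b-c_0$.

We use the cycle functional $I_F$ of Katok and Kononenko [17]. On a leg, it is given by (4) with $e^{-tA}\iota\,\Delta b$ replaced by $\Delta F$. On an orbit segment, it is the oriented time integral of $F$. It is additive and invariant under deck transformations. Within one weak stable or weak unstable leaf, it depends only on the endpoints. On a circuit closed up by an orbit segment, it equals $c\cdot u_1+c_0\tau$.

We evaluate it on the quadrilateral that relates cross-ratios to lengths [18]. Let $\gamma$ be the square of a nontrivial deck transformation, and let $\gamma^\pm$ be the ends of its axis on the sphere at infinity. Choose another point $\eta$ of that sphere. Consider the geodesics

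$$
(\eta\to\gamma^+),\quad(\gamma\eta\to\gamma^+),\quad(\gamma\eta\to\gamma^-),\quad(\eta\to\gamma^-).
$$

Cyclically consecutive geodesics share an end, so four legs lead from the first one back to itself.

The points $\eta$ and $\gamma\eta$ can be joined by an arc disjoint from some arc joining $\gamma^+$ to $\gamma^-$. For $N=2$ this uses the fact that $\gamma$ is a square. Trace the legs by moving the ends of the geodesics along these arcs. Sliding $\gamma\eta$ to $\eta$ then contracts the quadrilateral. Conjugating by an su-path from $\xi_0$ gives a contractible circuit with the same value of $I_F$, which must be zero.

To compute this value, take $\xi$ on the first geodesic and $\xi'$ on the last. Go from $\xi$ to $\gamma\xi$, to $\gamma\xi'$, to $\xi'$, and back to $\xi$, each time within a weak leaf. The two unstable sides cancel by invariance under $\gamma$.

The side from $\xi$ to $\gamma\xi$ may be routed through the axis. The two connecting pieces cancel, leaving the integral of $F$ around the closed geodesic. The side from $\gamma\xi'$ to $\xi'$ likewise gives the integral around the reversed geodesic. Since $F$ is even, its integral around every closed geodesic vanishes. This says that

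$$
f'(r)\,c\cdot\nabla_{R_1}\ln\ell_\gamma=c_0\quad\text{for all }\gamma .
$$

By (a) and (d), $c=0$ and $c_0=0$.

*Step 2: commutators span $AX$.* The commutator of contractible circuits with data $(\tau,u)$ and $(\tau',u')$ has $\chi=0$. Up to an overall sign, it translates $X$ by

$$
(e^{-\tau A}-1)u'-(e^{-\tau'A}-1)u\equiv A(\tau'u-\tau u')\pmod{A^2X}.
$$

Let $\mathcal U\subset AX$ be the span of these translations. By Step 1 the vectors $\tau'u_1-\tau u_1'$ span $\mathbb R^m$, so $\mathcal U+A^2X=AX$.

Conjugation by a contractible circuit with $\tau\neq0$ shows that $\mathcal U$ is invariant under $e^{-\tau A}$. It is then invariant under $A$, which is a polynomial in $e^{-\tau A}$. Therefore

$$
AX=\mathcal U+A^2X=\mathcal U+A^3X=\dots=\mathcal U .
$$

*Step 3: a family of nonzero degree.* This step follows the topological approach to stable accessibility in Ref. [12].

Let $\Gamma(s)$, $0\le s\le1$, be a continuous family of circuits with $\Gamma(0)$ constant. For an integer $K$ and $\theta\in[0,K]$, define $\Gamma^\theta$ as the product of the $K$ circuits $\Gamma(s_j)$, where $s_j$ is $\theta-j+1$ truncated to $[0,1]$. This is a continuous family, and

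$$
\chi(\Gamma^\theta)=\theta\,\chi(\Gamma(1))+O(1)
$$

uniformly in $K$. For a commutator, take $\Gamma(s)$ to be the commutator of the two contractions. Then $\chi=0$ throughout, and $\Gamma^\theta$ translates by $\theta\,u(\Gamma(1))+O(1)$.

Choose $m+1$ contractible circuits whose values of $\chi$ form a basis of $\mathbb R^{1+m}$. Choose $2d-m$ commutators whose translations form a basis of $AX$. Multiply powers of the former, with exponents $\theta\in[0,K]^{m+1}$, and follow them by powers of the latter, with exponents $\theta'\in[0,K']^{2d-m}$. In these two bases the resulting circuit has

$$
\chi=\theta+O(1),\qquad u-\iota u_1=\theta'+O_K(1),
$$

with both errors independent of $K'$.

Let $\alpha\in\mathbb R^{2N-2}$ be local coordinates for the two ends of a geodesic near that of $\xi_0$. Let $\beta_\alpha$ be a continuous family of two-leg paths from $\xi_0$ to the geodesic $\alpha$. Lift $\beta_\alpha$ from $(\xi_0,u)$ and apply $\Psi^\tau$ to its endpoint. This makes $(\alpha,\tau,u)$ a topological coordinate system on an open subset of $\widetilde Y\times X$.

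Now append $\psi^\tau\beta_\alpha$ to our circuit, with $\alpha$ in a small box. In these coordinates the endpoint map is

$$
(\alpha,\theta,\theta')\longmapsto\big(\alpha,\ \theta+O(1),\ \theta'+O_K(1)\big).
$$

Take $K$ large, and then $K'$ large. Each component then differs from the corresponding parameter by at most a quarter of that side of the box. By the Poincaré–Miranda theorem, every nearby continuous map covers a fixed neighborhood of the center. ∎

***From the model to finite mass.*** We next show that the true legs, suitably magnified, converge to those of the model.

**Lemma 2.** *For all sufficiently small $\epsilon>0$ and all $\mathcal E\in J$, the manifold $\mathcal M$ is a single class.*

*Proof.* The union of the leaves that meet an open set is open. Hence a class with an interior point is open. As $\mathcal M$ is connected, it suffices to show that every class has an interior point.

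Suppose this fails along a sequence $\epsilon_k\to0$, at energies $\mathcal E_k$ and points $(y^k,\xi^k)$ with fast momenta $r_k>0$. Pass to a subsequence along which the energies, and lifts of the points to $\widehat{\mathcal M}$, converge. The limiting value of $r$ may be zero. Take the model and the family of Lemma 1 at the limit point.

Work on the universal cover, and introduce the magnified coordinates

$$
x_i=\frac{y_i-y_i^k}{\epsilon_k^{\,i}\,r_k},\qquad i=1,\dots,2n. \tag{5}
$$

We construct true su-paths from $(y^k,\xi^k)$ whose endpoints, in the coordinates $(\xi,x)$, converge uniformly to those of the model.

Subdivide the model legs into a fixed number of short ones. Suppose the next one is stable and ends at $\xi'$. From the current true point, move along its local stable leaf until the fast coordinate lies in a small disc through $\xi'$, orthogonal to the frozen stable direction. By transversality and the $C^1$ continuity of the leaves, for large $k$ this determines a unique point. That point depends continuously on the parameters, and its fast coordinate tends uniformly to $\xi'$. Unstable legs are treated in the same way, with time reversed.

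It remains to find the slow displacement along a true stable leg. Let $(y(t),\xi(t))$ and $(y'(t),\xi'(t))$ be the trajectories of its two ends, and let $w(t)$ be $y'(t)-y(t)$ scaled as in (5). Assume inductively that $r(0)/r_k\to1$. Since $|y'-y|\le\epsilon_kr_k|w|$, subtracting the equations (3) and using (c) gives

$$
\dot w=A_k(t)\,w+\frac{r(t)}{r_k}\,\iota\big[b(\xi'(t),y(t))-b(\xi(t),y(t))\big]+O(\epsilon_k|w|). \tag{6}
$$

Here $A_k(t)$ has the same form as $A$, with $V_{j+1,j}$ averaged over the segment between the two positions. The remaining Hessian blocks enter the equations for $w_3,w_5,\dots$ with factors $\epsilon_k^2$ or $\epsilon_k^4$, and they are included in the last term. The constants do not depend on $r_k$.

The forcing in (6) is bounded by $Ce^{C\epsilon_kt}e^{-2\lambda t}\le Ce^{-\lambda t}$. Put $\|w_i\|=\sup_{t\ge0}e^{\lambda t}|w_i(t)|$, which is finite for each $k$. Integrating (6) from $t$ to $\infty$ yields

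$$
\|w_1\|\le C+C\epsilon_k\|w\|,\qquad \|w_{i+1}\|\le C\|w_i\|+C\epsilon_k\|w\| .
$$

Thus $\|w\|\le C$ for large $k$.

On bounded time intervals, the two trajectories converge to the frozen ones, $A_k(t)\to A$, and $r(t)/r_k\to1$. Dominated convergence, applied to $w_1,w_2,\dots$ in turn, shows that $w(0)$ tends to the displacement (4). The convergence is uniform on the compact parameter box. Also $r$ changes along the leg by $O(\epsilon_kr_k)$, which continues the induction.

By Lemma 1, for large $k$ the true endpoints cover $O$ in the coordinates $(\xi,x)$. So the class of $(y^k,\xi^k)$ has an interior point, a contradiction. ∎

***Proof of Theorem 1.*** Call a set *bi-essentially saturated* if it differs by a null set from a union of strong stable leaves, and also from a union of strong unstable leaves. We use two published facts about a $C^2$, volume-preserving, partially hyperbolic diffeomorphism of a closed manifold.

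- Every set in its Pinsker algebra is bi-essentially saturated (Ref. [19]; see also Ref. [10]).
- If the map is center bunched, the Lebesgue density points of a bi-essentially saturated set form a union of whole classes (Ref. [10], Theorem 5.1).

Let $\mathcal B\subset\mathcal M$ have positive measure and belong to the Pinsker algebra of $\Phi^1$. Its lift $\mathcal B\times S^{2N-1}$ belongs to the Pinsker algebra of the lifted map. The density points of the lift therefore form a union of classes. This set is invariant under rotations of $\zeta$ and contains a point with $\zeta\neq0$. By Lemma 2 it contains every such point, so $\mu(\mathcal B)=1$.

The Pinsker algebra is thus trivial, which is the Kolmogorov property. Mixing of the flow follows from mixing of $\Phi^1$ and continuity of the flow on $L^2$. ∎

***Proof of Theorem 2.*** Fix $M$ and $\mathcal E$. Let $U_t\rho=\rho\circ\Phi^t$, and let $\Pi$ be the conditional expectation given $y$. Then $W/\Sigma=\Pi U_{-t}\phi$. It suffices to prove

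$$
\|\Pi U_{-t}\rho\|_{2}\to0\quad\text{for bounded }\rho\text{ of mean zero.} \tag{7}
$$

Indeed, approximation then gives the $L^1$ statement on each energy surface, and dominated convergence in $\mathcal E$ gives (2). The entropy statement follows by bounded convergence.

Take $t_k\to\infty$ and put $\rho_k=\Pi U_{-t_k}\rho$. These functions are uniformly bounded, and they tend weakly to zero by mixing. We shall show that their spectral measures escape to infinite frequency. The argument is in the spirit of velocity averaging [20].

We use microlocal defect measures [21]. Along a subsequence, a bounded, weakly null sequence of vector-valued $L^2$ functions determines a nonnegative matrix-valued measure on the cosphere bundle. This measure gives the limits of the quadratic forms of compactly supported pseudodifferential operators of order zero, and it transforms naturally under diffeomorphisms. Uniform boundedness prevents any loss of mass at the boundary of $\mathcal M$.

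Since $\rho_k$ depends only on $y$, its defect measure is carried by the set $\mathcal N$ of covectors $\varpi\cdot dy$. It has the form $\nu(dy,d\varpi)\,m_R(d\xi)$. Let $\beta(t)$ be the mass that the defect measure of $U_t\rho_k$ gives to $\mathcal N$. The Cauchy–Schwarz inequality for the joint measure yields

$$
\limsup_k|\langle U_t\rho_k,\rho_k\rangle|\le C\,\beta(t)^{1/2}. \tag{8}
$$

We claim that $\beta(t)\to0$ as $t\to0$, $t\neq0$. Fix $(y,\xi,\varpi)$, and let $\varpi_i$ be the first nonzero block of $\varpi$. Consider a variation $\delta\xi$ with $\delta y=0$, evolved for a time $t$ along the orbit segment that ends at $(y,\xi)$. The linearization of (3) and the chain structure give, by induction on $j$,

$$
\delta y_j(t)=\frac{(\epsilon t)^j}{j!}\,r\,\big(A^{j-1}\iota\,d_\xi b\,(\delta\xi)\big)_j+O(t^{j+1}).
$$

Consequently

$$
\varpi\cdot\delta y(t)=t^i\,d_\xi(c\cdot a)(\delta\xi)+O(t^{i+1}).
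$$

The vector $c$ depends only on $y$ and $\varpi$, and it is nonzero because $A$ maps each block onto the next. By (e), $d_\xi(c\cdot a)\ne0$ for almost every $\xi$. For such $\xi$, the pullback of $\varpi\cdot dy$ by $\Phi^t$ lies outside $\mathcal N$ for all small $t\ne0$. Dominated convergence proves the claim.

Let $\mathsf P_\Lambda$ be the spectral projection of the group $U_t$ onto frequencies in $[-\Lambda,\Lambda]$. For $T\le1/\Lambda$, positivity of the Fejér kernel gives

$$
\|\mathsf P_\Lambda\rho_k\|_2^2\le\frac2T\int_{-T}^{T}\Big(1-\frac{|t|}T\Big)\langle U_t\rho_k,\rho_k\rangle\,dt .
$$

Let $k\to\infty$, using (8), and then let $T\to0$. We obtain $\|\mathsf P_\Lambda\rho_k\|_2\to0$ for each $\Lambda$. Finally,

$$
\|\rho_k\|_2^2=\langle U_{-t_k}\rho,\rho_k\rangle\le\|\rho\|_2\big(\|\mathsf P_\Lambda\rho_k\|_2+\|(1-\mathsf P_\Lambda)\rho\|_2\big).
$$

Letting $k\to\infty$ and then $\Lambda\to\infty$ shows that $\rho_k\to0$ along the subsequence. As the sequence $t_k$ was arbitrary, (7) follows. ∎

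***Proof of Theorem 3.*** Put $\mathcal E=B^2/2$, with $B$ large, and write $T(z,R)=r^2/2$.

Take a hyperbolic surface of genus two with a closed geodesic of length $2\pi\ell$. For small $\ell$ this geodesic has a collar $|\sigma|<B+3$, with metric $d\sigma^2+\ell^2\cosh^2\!\sigma\,d\vartheta^2$ [22]. Pull the metric back by the time $-R$ flow of a vector field that is supported in the collar and equals $\partial_\sigma$ on $|\sigma|\le B+2$. This gives a reference family of hyperbolic metrics. For $|\sigma|\le1$ and $|R|\le B$, it has the form

$$
d\sigma^2+\ell^2\cosh^2(\sigma-R)\,d\vartheta^2 .
$$

Averaging the kinetic energy over the free oscillation $R=B\sin\theta$ gives, in this region,

$$
\bar T=\frac{p_\sigma^2}{2}+\frac{p_\vartheta^2}{2\ell^2}\,U(\sigma),\qquad U(\sigma)=\frac1{2\pi}\int_0^{2\pi}\operatorname{sech}^2(\sigma-B\sin\theta)\,d\theta .
$$

The function $s\mapsto BU(Bs)$ is the convolution of the arcsine density with $B\operatorname{sech}^2(Bs)$. As $B\to\infty$ it therefore converges, with all derivatives near $s=0$, to $2/(\pi\sqrt{1-s^2})$. So $U''(0)>0$ for large $B$, and $UU''''/U''^2\to9$ at the origin.

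Thus $\bar T$ is integrable and has a stable circular orbit. Let $j$ be the action of the oscillation in $\sigma$. The quartic normal form at $j=0$ is

$$
\bar T=\frac{U}{2\ell^2}\,p_\vartheta^2+\Big(\frac{U''}{2\ell^2}\Big)^{1/2}j\,p_\vartheta+\frac{U''''}{16\,U''}\,j^2+O(j^3),
$$

with $U$ and its derivatives evaluated at zero. Its Hessian determinant in $(j,p_\vartheta)$ at $j=0$ is

$$
\frac{UU''''-4U''^2}{8\ell^2U''}>0 .
$$

Fix $B$, $\ell$, and a small closed ball of actions, with $j>0$ and $p_\vartheta$ near one, on which the frequency map is a diffeomorphism. Let $\mathcal D$ be the corresponding union of tori, chosen inside $|\sigma|<1$.

We use the KAM theorem in the following form [23]. Any smooth exact symplectic map that is close enough to the time-one map of $\bar T$ on $\mathcal D$, in a certain finite number of derivatives, has invariant tori filling at least half of $\mathcal D$.

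Now take any family $g_R$ near the reference family, and write $(R,v)=\sqrt{2I}\,(\sin\theta,\cos\theta)$. Near $p=0$, solve $H=\mathcal E$ as $I=\mathcal E-\Lambda(z,\theta)$. With $\theta$ as time, $z$ obeys Hamilton's equations for $\Lambda/\epsilon$.

Fix a large integer $k$ and rescale by $p=\varrho\,\hat p$, where $\varrho=\epsilon/(2\pi k)$. In the time $s=\theta/(2\pi k)$, the point $\hat z=(q,\hat p)$ has the Hamiltonian

$$
T(\hat z,B\sin2\pi ks)+O(\varrho^2).
$$

The error bound holds for any fixed number of $\hat z$-derivatives on compact sets, uniformly in $\epsilon\le1$.

Let $\Xi(\hat z,\theta)$ be the integral from $0$ to $\theta$ of the oscillating part of the vector field of $T(\hat z,B\sin\theta)$. The substitution $\hat z\mapsto\hat z-\Xi/(2\pi k)$ is the identity at $s=0$ and $s=1$. It turns the vector field into its average, up to $O(1/k)$ in the same norms. By Gronwall's inequality, the $k$th return map to $\theta=0$ is therefore $O(1/k)$-close to the time-one map of the averaged Hamiltonian. The return map is exact symplectic.

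Choose $k$ large and the neighborhood of the reference family small, both independently of $M\ge1$. The KAM theorem then applies. The trajectories through its tori keep $\hat z$ in a fixed compact set forever, so $r\le C_1\varrho$ on them.

Near $p=0$, the microcanonical measure is comparable to $d\theta\,dz=\varrho^2\,d\theta\,d\hat z$, with constants independent of $M$. The flow preserves $dz$ from one section $\theta=\text{const}$ to another. The invariant set swept out by the tori thus has measure at least $c/M$. Its measure is below $1/2$ when $k$ is large.

It remains to arrange (d). Before the pullback, deform the hyperbolic metric in Fenchel–Nielsen coordinates [22]. Keep the short geodesic's length fixed, and multiply the length of a second, disjoint geodesic by $e^{\delta R}$. For small $\delta\ne0$, the resulting family lies in the chosen neighborhood. The two values of $\partial_R\ln\ell_\gamma$ are $0$ and $\delta$. They remain distinct, and the curvature remains negative, under small perturbations of the family. Conditions (b) and (c) are immediate. ∎
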